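\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary Analyticity of Minimal Graphs]
{A Short Proof of the Boundary Analyticity\\ of Minimal Graphs in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Jiang proved that a minimal graph in the hyperbolic space has a convergent
boundary expansion wherever its boundary at infinity is analytic, and thereby settled a
conjecture of F.-H. Lin. We give a short proof of their theorem by two applications of
the analytic implicit function theorem. The parameter is a tangential translation in the
first application and a normal dilation in the second.
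\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

The asymptotic Plateau problem asks for a complete minimal hypersurface in $\mathbb H^{n+1}$
with a prescribed boundary at infinity. Anderson \cite{Anderson} solved it in the class of
integral currents. The $C^1$-regularity of solutions at infinity is due to Hardt and Lin
\cite{HardtLin}, the higher regularity to Lin \cite{Lin}, \cite{LinErr} and Tonegawa
\cite{Tonegawa}, and the analyticity to Han and Jiang \cite{HJ}. The purpose of this paper
is to simplify the proof of the analyticity. We take $n\ge2$, since for $n=1$ the
solutions are arcs of circles or lines.

For a bounded domain $\Omega\subset\mathbb R^n$, the graph of a function $f$ is minimal in the
upper half-space model, with the asymptotic boundary $\partial\Omega$, if
\begin{equation}\label{eq-f}
\Delta f-\frac{f_if_j}{1+|Df|^2}f_{ij}+\frac nf=0\ \text{ and }\ f>0\quad\text{in }\Omega,
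\qquad f=0\quad\text{on }\partial\Omega.
\end{equation}
Suppose $\partial\Omega$ is smooth and has nonnegative mean curvature. Lin \cite{Lin} showed that
\eqref{eq-f} has exactly one solution in $C(\bar\Omega)\cap C^\infty(\Omega)$, and that its graph is a
$C^1$-hypersurface with boundary whose tangent planes are vertical along $\partial\Omega$.
He conjectured that the graph is analytic up to the boundary when $\partial\Omega$ is analytic.
In odd dimensions even the smoothness can fail. By the following theorem of Han and Jiang
\cite{HJ}, this is the only obstruction.

\begin{theorem}\label{thm-graph}
Suppose $\Omega\subset\mathbb R^n$ is bounded and smooth, $\partial\Omega$ has nonnegative mean
curvature, and $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ solves \eqref{eq-f}. Let $z_0$ be a point near
which $\partial\Omega$ is analytic. Then, near $z_0$, the graph of $f$ is analytic up to the boundary in each of
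the following cases:

$\operatorname{(1)}$ $n$ is even;

$\operatorname{(2)}$ $n$ is odd and the graph is smooth up to the boundary near $z_0$.
\end{theorem}

Near $z_0$, the hypersurface is the graph of a function $u$ over its vertical tangent plane.
We write $y=(x,t)\in\mathbb R^{n-1}\times\mathbb R$ for points of this plane, $t=y_n$ being the height, and
set $B_R^+=B_R\cap\{t>0\}$ and $B_R'=B_R\cap\{t=0\}$. If $\partial\Omega$ is locally the graph of
$\varphi=\varphi(x)$, then
\begin{equation}\label{eq-u}
\mathcal M(u)\equiv A_{ij}(Du)u_{ij}-\frac{nu_t}{t}=0\quad\text{in }B_R^+,
\qquad u=\varphi\quad\text{on }B_R',
\end{equation}
where $A_{ij}(q)=\delta_{ij}-q_iq_j/(1+|q|^2)$. The hypersurface is smooth, or analytic, up to the
boundary exactly when $u$ is. Hence, Theorem \ref{thm-graph} is contained in the next result, also from \cite{HJ}.

\begin{theorem}\label{thm-main}
Suppose $u\in C(\bar B_R^+)\cap C^\infty(B_R^+)$ solves \eqref{eq-u}, with $\varphi$ analytic in $B_R'$.
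Let $0<r<R$.

$\operatorname{(1)}$ If $n$ is even, then $u$ is analytic in $\bar B_r^+$.

$\operatorname{(2)}$ If $n$ is odd, then $u$ is an analytic function of $x$, $t$ and $t\log t$ near each
point of $\bar B_r^+$. It is analytic in $\bar B_r^+$ whenever it is smooth up to $B_R'$.

In both cases, there are analytic functions $c_i$, $c_{i,j}$ in $B_R'$ and a constant $\delta>0$ such that
\begin{equation}\label{eq-series}
u=\varphi+\sum_{i=2}^{n}c_i(x)t^i+\sum_{i=n+1}^\infty\sum_{j=0}^{N_i}c_{i,j}(x)t^i(\log t)^j,
\end{equation}
with absolute and uniform convergence for $|x|\le r$ and $0<t<\delta$. Here, each $N_i$ is finite,
and is zero if $n$ is even.
\end{theorem}

The proof in \cite{HJ} starts from the asymptotic expansions obtained in \cite{HJ2}. It bounds all
tangential derivatives of $u$ by an induction on their order, using a family of shrinking cones and
Friedman's estimates for compositions. It then differentiates the equation repeatedly in $t$ to show that
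the first nonlocal coefficient $c_{n+1,0}$ is analytic. Last, it constructs a convergent series and identifies
it with $u$ by two iterations on decreasing sequences of domains, in the manner of Nirenberg \cite{Nirenberg}.
Jiang and Xie \cite{JiangXie} recently extended the theorem to higher codimensions.

Our proof has three parts. First, we translate $u$ by a tangential vector $a$ near a boundary
point. The translate solves a Dirichlet problem depending analytically on $a$. By the implicit function theorem,
it is analytic in $a$, and so $u$ is analytic in $x$. Second, we integrate an ordinary differential equation $n$ times to
split off the terms of \eqref{eq-series} with $i\le n+1$. Third, we replace $t$ by $\lambda t$ in the remainder.
The dilated remainder solves an equation depending analytically on $\lambda$ and $\lambda^{n-1}\log\lambda$.
We apply the implicit function theorem again and set $t=1$.

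Thus, no estimates of derivatives of arbitrary order are needed, and there is no iteration on a sequence of domains.
Nor do we need to know beforehand that $u$ is tangentially smooth or has an expansion.
Besides classical elliptic theory and the implicit function theorem, the proof of Theorem \ref{thm-main} uses only Lin's
$C^{1,1}$-estimate, which also underlies \cite{HJ}. The second and third parts are carried out for a class of
equations containing that of the general convergence theorem \cite[Theorem 4.1]{HJ};
see Corollary \ref{cor-general} and Remark \ref{rmk-region}.

The tools have the following origins. Deriving analyticity from an artificial parameter is a device of Angenent
\cite{Angenent}. Translations with a cutoff were used for this purpose by Escher, Pr\"uss and Simonett \cite{EPS}, and
the method was applied to degenerate elliptic equations by Koch, R\"uland and Shi \cite{KRS}.
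Lemma \ref{lemma-iso} is an isomorphism result of the kind found in Graham and Lee \cite{GrahamLee}.
The reduction to an ordinary differential equation follows \cite{Lin} and \cite{HJ2}.
A dilation serves as the parameter in Robbin's proof \cite{Robbin} of the existence theorem for ordinary
differential equations, and Kichenassamy and Littman \cite{KL} treated logarithmic terms as new variables.
The norm in Section \ref{sec-Normal} is a power series analogue of the Fourier norms of Duchon and Robert \cite{DR}.
For Fuchsian equations, convergent series with given analytic data were constructed in \cite{KL} and
\cite{Kichenassamy}, and fixed point proofs with majorant norms were given by Pong\'erard \cite{Pongerard}.
Tahara and Yamazawa \cite{TY}, extending work of G\'erard and Tahara, described the singular solutions
of such equations in the complex domain. In Theorem \ref{thm-normal}, the solution is given only for real $t$.

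The three parts of the proof occupy Sections \ref{sec-Tangential}, \ref{sec-Coefficients} and \ref{sec-Normal},
respectively. Theorem \ref{thm-main} is deduced in Section \ref{sec-Normal}.

\section{The Tangential Analyticity}\label{sec-Tangential}

In this section, $u$ and $\varphi$ are as in Theorem \ref{thm-main}. We work near a point of $B_R'$, which we take to
be the origin, and set
$$v=u-\varphi,\qquad \theta=t\partial_t,\qquad U_\rho=\{x\in\mathbb C^{n-1}:\,|x_k|<\rho\text{ for all }k\}.$$

\begin{theorem}\label{thm-tangential}
Let $w=v/t^2$. For some $\rho>0$, the functions $w$, $\theta w$ and $\theta^2w$ extend to bounded continuous
functions in $U_\rho\times(0,\rho)$ which are holomorphic in $x$.
\end{theorem}

We quote two results. The first is Lin's estimate: {\it if $\varphi\in C^2$ and
$u\in C(\bar B_R^+)\cap C^\infty(B_R^+)$ solves \eqref{eq-u}, then, near the origin,}
\begin{equation}\label{eq-Lin}
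|v|\le Ct^2,\qquad |Dv|\le Ct,\qquad |D^2v|\le C.
\end{equation}
See \cite[Theorem 3.4 and Remark 3.8]{Lin}, and \cite[Lemma 2.1]{HJ2} for this formulation.

The second is the analytic implicit function theorem \cite[Section 4.5]{BT}. {\it Let $E$ and $Y$ be Banach spaces
over $\mathbb K=\mathbb R$ or $\mathbb C$, and $\mathcal F$ be an analytic map from a neighborhood of the origin in
$\mathbb K^l\times E$ to $Y$. If $\mathcal F(0,0)=0$ and $D_\psi\mathcal F(0,0):E\to Y$ is an isomorphism, then the zeros
$(a,\psi)$ of $\mathcal F$ near the origin form the graph of a map}
\begin{equation}\label{eq-IFT}
\psi(a)=\sum_{|\alpha|\ge1}\psi_\alpha a^\alpha,\qquad \|\psi_\alpha\|_E\le C^{|\alpha|}.
\end{equation}
To check analyticity, we only need that bounded linear and bilinear maps are analytic, as are the following
operations in a commutative Banach algebra with unit: the inversion, and the substitution of elements of norm less than
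$\sigma$ into a power series converging absolutely in the closed polydisc of radius $\sigma$.

Let $G=B_r^+$, with $r$ small. Denote by $Y$ and $E$ the Banach spaces of real functions $g\in C(G)$ and $\psi\in C^2(G)$
with finite norms
\begin{align*}
\|g\|_Y&=\sup_G|g|+\sup_{y\ne\tilde y}\,\min\{t,\tilde t\}^{1/2}\,\frac{|g(y)-g(\tilde y)|}{|y-\tilde y|^{1/2}},\\
\|\psi\|_E&=\|t^{-2}\psi\|_Y+\|t^{-1}D\psi\|_Y+\|D^2\psi\|_Y.
\end{align*}
Then, $Y$ is a Banach algebra containing all Lipschitz functions, and any element with a positive lower bound is invertible.
Functions in $E$ are continuous up to $\partial G$. Let $E_0$ be the closed subspace of those vanishing on $\partial G$.
The linearization of $\mathcal M$ at $u$ is
$$L\psi=A_{ij}(Du)\psi_{ij}+b_k\psi_k-\frac{n\psi_t}{t},\qquad b_k=\frac{\partial A_{ij}}{\partial q_k}(Du)\,u_{ij}.$$

\begin{lemma}\label{lemma-iso}
If $r$ is small, then $v\in E$ and $L:E_0\to Y$ is an isomorphism.
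\end{lemma}

\begin{proof}
By \eqref{eq-Lin}, in a fixed half-ball containing $B_{2r}^+$, the matrix $A_{ij}(Du)$ is Lipschitz and uniformly
elliptic and the $b_k$ are bounded. For $y_0=(x_0,t_0)\in G$, set
$$\hat\psi(z)=t_0^{-2}\psi(y_0+t_0z)\quad\text{for }|z|<1/2.$$
The equation $L\psi=g$ becomes
\begin{equation}\label{eq-scaled}
A_{ij}\hat\psi_{ij}+t_0b_k\hat\psi_k-\frac{n}{1+z_n}\hat\psi_n=g,
\end{equation}
with $A_{ij}$, $b_k$ and $g$ evaluated at $y_0+t_0z$. Uniformly in $y_0$, a bound on $\psi/t^2$ gives a bound on $\hat\psi$, and
the $Y$-norm controls the $C^{1/2}$-norm in $z$. Conversely, $\|\psi\|_E$ is controlled by the supremum over $y_0$ of the
$C^{2,1/2}$-norms of $\hat\psi$ in $\{|z|<1/4,\ y_0+t_0z\in G\}$.

The function $\hat v$ is uniformly bounded and solves \eqref{eq-scaled} in the entire ball $|z|<1/2$, with $b_k$ replaced by $0$ and
$g$ by the Lipschitz function $-A_{ij}\varphi_{ij}$. The interior Schauder estimate gives $v\in E$. Hence, $b_k\in Y$ and
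$L:E_0\to Y$ is bounded. Since $L$ has no zeroth order term, it is injective by the strong maximum principle.

To prove the surjectivity, we use $A_{nn}\le1$ and $n\ge2$ to get, for $r$ small,
$$L(t^2)=2A_{nn}+2tb_n-2n\le-1\quad\text{in }G.$$
Take $g\in Y$ and solve $L\psi^\varepsilon=g$ with zero boundary values in the convex domain $G\cap\{t>\varepsilon\}$. The solution
is continuous in the closure, and is $C^{2,1/2}$ in the interior and up to the open spherical part of the boundary
\cite[Theorem 6.13 and Lemma 6.18]{GT}. The maximum principle yields $|\psi^\varepsilon|\le\|g\|_Yt^2$.
If $t_0>2\varepsilon$, the rescaled boundary meets $\{|z|<1/2\}$ at most in a piece of a sphere of radius $r/t_0>1$.
So the interior and boundary Schauder estimates \cite[Corollaries 6.3 and 6.7]{GT} bound the $C^{2,1/2}$-norm of
$\hat\psi^\varepsilon$ for $|z|<1/4$ by $C\|g\|_Y$, with $C$ independent of $y_0$ and $\varepsilon$.
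As $\varepsilon\to0$, a subsequence converges to some $\psi\in E_0$ with $L\psi=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tangential}]
Fix $r$ small and $\eta\in C_c^\infty(B_r)$ with $\eta=1$ in $B_{r/2}$. For small $a\in\mathbb R^{n-1}$, the map
$$\Phi_a(x,t)=(x+\eta(x,t)a,\,t)$$
is a diffeomorphism of $\bar G$ which is the identity near $\partial B_r$. By the chain rule,
$$(\partial_ig)\circ\Phi_a=\partial_i^a(g\circ\Phi_a),\qquad\text{where }\
\partial_i^a=\partial_i-\frac{\eta_i}{1+a\cdot D_x\eta}\,a\cdot D_x.$$
For $\psi\in E_0$, set
$$u_{a,\psi}=\varphi+(v+\psi)\circ\Phi_a^{-1},\qquad \mathcal F(a,\psi)=\mathcal M(u_{a,\psi})\circ\Phi_a.$$

{\it Step 1. The map $\mathcal F$ is analytic near the origin of $\mathbb R^{n-1}\times E_0$, with values in $Y$.}
With $V=v+\psi\in E$ and $D^a=(\partial_1^a,\dots,\partial_n^a)$, we have
$$\mathcal F(a,\psi)=A_{ij}\big((D\varphi)\circ\Phi_a+D^aV\big)\big(\varphi_{ij}\circ\Phi_a+\partial_i^a\partial_j^aV\big)
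-\frac{n\,\partial_n^aV}{t}.$$
Each of $\partial_i^aV$, $t^{-1}\partial_n^aV$ and $\partial_i^a\partial_j^aV$ is a linear combination of the entries of
$t^{-1}DV$ and $D^2V$, whose coefficients are polynomials in $t$, $a$, $D\eta$, $D^2\eta$ and $(1+a\cdot D_x\eta)^{-1}$.
The functions $\varphi_i\circ\Phi_a$ and $\varphi_{ij}\circ\Phi_a$ are obtained by substituting $x_k+a_k\eta\in Y$ into
the Taylor series of $\varphi_i$ and $\varphi_{ij}$ at $0$. This is allowed for small $r$ and $a$, as $\|x_k\|_Y\le3r$.
Last, the denominator $1+|q|^2$ in $A_{ij}(q)$ is invertible in $Y$ for any $q\in Y^n$. This proves the assertion.

{\it Step 2. The zeros of $\mathcal F$ are the translates of $v$.} Since $\mathcal F(0,\psi)=\mathcal M(u+\psi)$, we have
$\mathcal F(0,0)=0$ and $D_\psi\mathcal F(0,0)=L$. By Lemma \ref{lemma-iso}, there is a map $\psi(a)$ of the form \eqref{eq-IFT} with
$\mathcal F(a,\psi(a))=0$. Then, $u_{a,\psi(a)}$ and $u$ both solve $\mathcal M=0$ in $G$, and they agree on $\partial G$.
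Their difference solves a linear elliptic equation with locally bounded coefficients and no zeroth order term, and hence vanishes
by the strong maximum principle. In other words, $v\circ\Phi_a=v+\psi(a)$. Evaluating at $(0,t)$, we obtain
$$v(a,t)=v(0,t)+\sum_{|\alpha|\ge1}\psi_\alpha(0,t)a^\alpha\quad\text{for }0<t<r/2.$$
Note $|\theta^k(t^{-2}\psi)|\le C\|\psi\|_E$ for $k=0,1,2$ and any $\psi\in E$. By \eqref{eq-IFT}, the desired
extension is obtained by dividing this series by $t^2$ and allowing $a$ to be complex.
\end{proof}

\section{The Analyticity of the First Coefficients}\label{sec-Coefficients}

In this section, we expand solutions up to the first nonlocal term. From now on, $g=O(t^\gamma)$ means that,
for some $\rho>0$, the function $g$ is continuous in $U_\rho\times(0,\rho)$, holomorphic in $x$, and bounded by $Ct^\gamma$.
By Cauchy's estimates, $g=O(t^\gamma)$ implies $D_xg=O(t^\gamma)$. We write
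$$Jw=(w,\,\theta w,\,D_xw,\,D_x\theta w,\,D_x^2w)\in\mathbb C^N.$$

For an integer $m\ge1$ and a constant $\kappa>0$, we consider solutions of
\begin{equation}\label{eq-w}
Pw\equiv(\theta-m)(\theta+\kappa)w=F(x,t,Jw),\qquad w,\,\theta w,\,\theta^2w=O(1).
\end{equation}
Here, we always assume
\begin{equation}\label{eq-F}
F(x,t,\xi)=F_0(x)+tF_1(x,t,\xi),
\end{equation}
with $F_0$ holomorphic near $x=0$ and $F_1$ holomorphic in a neighborhood of $\{(0,0)\}\times\mathbb C^N$.
Minimal graphs will correspond to $m=n-1$ and $\kappa=2$. Set
$$I_\nu g(x,t)=t^\nu\int_0^ts^{-\nu-1}g(x,s)\,ds,\qquad K=I_{-\kappa}I_m.$$
If $g=O(t^\gamma)$ with $\gamma>\nu$, then $I_\nu g=O(t^\gamma)$ and $(\theta-\nu)I_\nu g=g$.

\begin{theorem}\label{thm-coefficients}
Any solution $w$ of \eqref{eq-w} can be written, for small $x$ and $t$, as
\begin{equation}\label{eq-decomposition}
w=p+t^m(c\log t+d)+Kh,\qquad h=O(t^{m+1/2}),
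\end{equation}
where $p=\sum_{i=0}^{m-1}p_i(x)t^i$, and $p_i$, $c$ and $d$ are holomorphic functions of $x$. Moreover,
\begin{equation}\label{eq-h}
h=t^{m+1}S(x,t)+t\,Q(x,t,\xi)\cdot\xi,\qquad \xi=J(w-p),
\end{equation}
for some functions $S$ and $Q$ holomorphic near the origin. If $F$ is even in $t$ and $m$ is odd, then $c=0$.
\end{theorem}

\begin{proof}
{\it Step 1. We choose $p$ and $c$.} By \eqref{eq-F}, the coefficient of $t^i$ in $F(x,t,Jp)$ depends only on
$p_0,\dots,p_{i-1}$. On the other hand,
$$Pt^i=(i-m)(i+\kappa)t^i,\qquad P(t^m\log t)=(m+\kappa)t^m.$$
We can therefore determine $p_0,\dots,p_{m-1},c$ one after another so that
$$F(x,t,Jp)-P(p+ct^m\log t)=t^{m+1}S(x,t),$$
with $S$ holomorphic. If $F$ is even in $t$, this recursion gives $p_i=0$ for odd $i$, and $c=0$ for odd $m$. Set
$$z=w-p-ct^m\log t,\qquad h=Pz,\qquad Q(x,t,\xi)=\int_0^1D_\xi F_1(x,t,Jp+s\xi)\,ds.$$
Then, \eqref{eq-h} holds. As $Q$ is holomorphic near $\{(0,0)\}\times\mathbb C^N$ and $\xi=J(w-p)=O(1)$, we have
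$Q(x,t,\xi)=O(1)$.

{\it Step 2. We prove $h=O(t^\gamma)$ for $\gamma=\frac12,\frac32,\dots,m+\frac12$.} For $\gamma=\frac12$, this follows from
\eqref{eq-h}. Let $\zeta=(\theta+\kappa)z$. Since $t^\kappa z\to0$ as $t\to0$, we have
\begin{equation}\label{eq-ODE}
\partial_t(t^{-m}\zeta)=t^{-m-1}h,\qquad z=I_{-\kappa}\zeta.
\end{equation}
Suppose $h=O(t^\gamma)$ with $0<\gamma<m$. Integrating the first identity from $t$ to a small fixed $t_0$, we get
$\zeta=O(t^\gamma)$. Then, $z$ and $\theta z=\zeta-\kappa z$ are $O(t^\gamma)$, and so is $\xi=Jz+J(ct^m\log t)$.
Now, \eqref{eq-h} gives $h=O(t^{\gamma+1})$, which completes the induction.

With $h=O(t^{m+1/2})$, the first identity in \eqref{eq-ODE} can be integrated from $0$. Thus,
$t^{-m}(\zeta-I_mh)$ is independent of $t$. It is holomorphic in $x$, and we denote it by $(m+\kappa)d$.
The second identity gives $z=dt^m+Kh$, which is \eqref{eq-decomposition}.
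\end{proof}

\section{The Analyticity in the Normal Direction}\label{sec-Normal}

In this section, we prove the following result and deduce Theorem \ref{thm-main} from it.

\begin{theorem}\label{thm-normal}
For any solution $w$ of \eqref{eq-w}, there is a function $W(x,\lambda,\mu)$, holomorphic near the origin of
$\mathbb C^{n+1}$, such that
$$w(x,t)=W(x,t,t^m\log t)\quad\text{for small $x$ and small }t>0.$$
If $c=0$ in \eqref{eq-decomposition}, then $W$ is independent of $\mu$.
\end{theorem}

We need a norm in which an integration in $t$ compensates for a differentiation in $x$. Fix $\rho>0$.
Let $X_\gamma$ be the Banach space of series $g=\sum_\alpha g_\alpha(t)x^\alpha$, with $g_\alpha$ complex-valued and
continuous in $(0,1]$, such that
$$\|g\|_\gamma=\sum_\alpha\rho^{|\alpha|}\sup_{0<t\le1}t^{-\gamma}e^{-|\alpha|\sqrt t}\,|g_\alpha(t)|<\infty.$$
This norm increases with $\gamma$. Since the weights are multiplicative, we have
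\begin{equation}\label{eq-product}
\|g\tilde g\|_{\gamma+\tilde\gamma}\le\|g\|_\gamma\|\tilde g\|_{\tilde\gamma}.
\end{equation}
In particular, $X_0$ is a Banach algebra, in which $\|x_k\|_0=\rho$ and $\|t\|_0=1$. Moreover,
\begin{equation}\label{eq-compare}
\sup_{U_{\rho/3}\times(0,1]}t^{-\gamma}|g|\le\|g\|_\gamma\le2^{n-1}\sup_{U_{2\rho}\times(0,1]}t^{-\gamma}|g|.
\end{equation}
The first inequality holds because $e<3$, and lets us identify elements of $X_\gamma$ with functions in
$U_{\rho/3}\times(0,1]$. The second follows from Cauchy's estimates, for any $g$ continuous in $U_{2\rho}\times(0,1]$ and
holomorphic in $x$.

\begin{lemma}\label{lemma-K}
The operator $JK$ is bounded from $X_{m+1/2}$ to $(X_{m-1/2})^N$.
\end{lemma}

\begin{proof}
Let $\gamma\ge\nu+\frac12$ and $l=|\alpha|$. If $|g_\alpha(s)|\le Ms^\gamma e^{l\sqrt s}$ in $(0,1]$, then
$$|I_\nu g_\alpha(t)|\le Mt^{\gamma-1/2}\int_0^t\frac{e^{l\sqrt s}}{\sqrt s}\,ds
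\le2Mt^{\gamma-1/2}e^{l\sqrt t}\min\{\sqrt t,\,1/l\}.$$
The derivative $\partial_{x_k}$ multiplies this coefficient by $\alpha_k\le l$ and lowers the degree by one. Summing over $\alpha$, we obtain
\begin{equation}\label{eq-I}
\|I_\nu g\|_\gamma\le2\|g\|_\gamma,\qquad\|\partial_{x_k}I_\nu g\|_{\gamma-1/2}\le\frac{2e}{\rho}\|g\|_\gamma.
\end{equation}
Now take $g\in X_{m+1/2}$ and set $\tilde g=I_mg$. By \eqref{eq-I} with $\nu=m$, the norms of $\tilde g$ and $D_x\tilde g$ in $X_m$ are
at most $C\|g\|_{m+1/2}$. The components of $JKg$ are
$$I_{-\kappa}\tilde g,\quad \tilde g-\kappa I_{-\kappa}\tilde g,\quad I_{-\kappa}D_x\tilde g,\quad
D_x\tilde g-\kappa I_{-\kappa}D_x\tilde g,\quad D_xI_{-\kappa}D_x\tilde g.$$
It remains to apply \eqref{eq-I} with $\nu=-\kappa$ and $\gamma=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
Choose $\rho$ so small that the conclusions of Theorem \ref{thm-coefficients} hold in $U_{3\rho}\times(0,\rho)$ and that
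$S$ and $Q$ are holomorphic in the polydiscs of radius $3\rho$. For $0<\lambda<\rho$ and $0<t\le1$, set
$$h_\lambda(x,t)=h(x,\lambda t).$$
By \eqref{eq-compare}, we have $\|h_\lambda\|_{m+1/2}\le C\lambda^{m+1/2}$. Both $J$ and $K$ commute with dilations in $t$, and
$\log(\lambda t)=\log\lambda+\log t$. Hence, \eqref{eq-decomposition} and \eqref{eq-h} give, for small $\lambda$,
\begin{equation}\label{eq-fixed}
h_\lambda=\mathcal T(\lambda,\lambda^m\log\lambda,h_\lambda),
\end{equation}
where
\begin{align*}
\mathcal T(\lambda,\mu,g)&=\lambda^{m+1}t^{m+1}S(x,\lambda t)+\lambda\,Q(x,\lambda t,\Xi)\cdot t\,\Xi,\\
\Xi&=\lambda^mJ\big(t^m(c\log t+d)\big)+\mu J(ct^m)+JKg.
\end{align*}

We now regard $\lambda$ and $\mu$ as independent complex parameters. By \eqref{eq-compare} and Lemma \ref{lemma-K},
$\Xi$ is a continuous polynomial map from $\mathbb C^2\times X_{m+1/2}$ to $(X_{m-1/2})^N\subset(X_0)^N$, vanishing at the origin.
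By substitution into the Taylor series, $S(x,\lambda t)$ and $Q(x,\lambda t,\Xi)$ are analytic in $(\lambda,\mu,g)$ near the origin,
with components in $X_0$. The factors $t^{m+1}$ and $t\,\Xi$ have components in $X_{m+1/2}$. By \eqref{eq-product}, $\mathcal T$ is
analytic near the origin, with values in $X_{m+1/2}$.

Since $\mathcal T(0,\mu,g)=0$, the implicit function theorem applies to $g-\mathcal T(\lambda,\mu,g)$. Its zeros near the origin
form the graph of an analytic map $g(\lambda,\mu)$. As $\lambda\to0^+$, the point $(\lambda,\lambda^m\log\lambda,h_\lambda)$ tends
to the origin. So \eqref{eq-fixed} implies
$$h_\lambda=g(\lambda,\lambda^m\log\lambda)\quad\text{for small }\lambda>0.$$
Define
$$W(x,\lambda,\mu)=p(x,\lambda)+c(x)\mu+d(x)\lambda^m+\big(Kg(\lambda,\mu)\big)(x,1).$$
By Lemma \ref{lemma-K} and \eqref{eq-compare}, the last term is a power series in $(\lambda,\mu)$, with coefficients holomorphic in
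$U_{\rho/3}$, which converges uniformly near the origin. Thus, $W$ is holomorphic. Since $(Kh_\lambda)(x,1)=(Kh)(x,\lambda)$,
the identity \eqref{eq-decomposition} reads $w(x,\lambda)=W(x,\lambda,\lambda^m\log\lambda)$.
If $c=0$, then $\mu$ does not appear in $\mathcal T$, and hence neither in $g$ nor in $W$.
\end{proof}

Write $W=\sum W_{kj}(x)\lambda^k\mu^j$, so that $|W_{kj}|\le C^{k+j+1}$ near $x=0$. Then,
\begin{equation}\label{eq-expansion}
t^2w=\sum_{k,j\ge0}W_{kj}(x)\,t^{2+k+mj}(\log t)^j,
\end{equation}
with absolute and uniform convergence for small $x$ and $t$. For each $l$, the terms with $2+k+mj>l$ add up to $o(t^l)$.
Therefore, \eqref{eq-expansion} is also the asymptotic expansion of $t^2w$ in the functions $t^i(\log t)^j$, and its coefficients
are uniquely determined by $w$. In particular, they are real where $w$ is real, and the series obtained at different boundary points
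agree on overlaps.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Smooth solutions of analytic elliptic equations are analytic in the interior \cite{Morrey}, so we only consider a point of $B_R'$,
say the origin. We multiply \eqref{eq-u} by $(1+|Du|^2)/(1+|D_xu|^2)$ and obtain
$$u_{tt}-\frac{nu_t}{t}
=\frac{nt^{-1}u_t^3+2u_t\,D_xu\cdot D_xu_t+D_x^2u(D_xu,D_xu)-(1+|D_xu|^2+u_t^2)\Delta_xu}{1+|D_xu|^2}.$$
Substitute $u=\varphi+t^2w$ and $u_t=t(\theta+2)w$. The left-hand side becomes $(\theta-n+1)(\theta+2)w$. The right-hand side
becomes a rational function $F$ of $D\varphi$, $D^2\varphi$, $t^2$ and $Jw$. At $t=0$, it does not involve $Jw$, and its denominator is
$1+|D\varphi|^2$. Hence, $F$ has the form \eqref{eq-F} and is even in $t$. By Theorem \ref{thm-tangential} and the identity theorem,
the equation persists for complex $x$. Thus, $w$ satisfies \eqref{eq-w} with $m=n-1$ and $\kappa=2$, and Theorem \ref{thm-normal} yields
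$$u=\varphi+t^2\,W\big(x,\,t,\,t^{n-2}\cdot t\log t\big).$$
So $u$ is analytic in $x$, $t$ and $t\log t$.

If $n$ is even, then $c=0$ by Theorem \ref{thm-coefficients}, and $W$ is independent of $\mu$. If $u$ is smooth up to $t=0$, then
\eqref{eq-expansion} must be the Taylor expansion of $u-\varphi$ in $t$, and hence $W_{kj}=0$ for $j\ge1$. In either case, $u$ is analytic.
Finally, \eqref{eq-series} follows from \eqref{eq-expansion} by covering $\bar B_r'$ with finitely many neighborhoods.
\end{proof}

\begin{remark}
For odd $n$, the asymptotic expansion of $u$ is known to contain only terms with $j\le(i-1)/n$; see \cite{HJ2}. Since $|c_{i,j}|\le C^i$
locally, \eqref{eq-series} is then also a convergent power series in $t$ and $t^n\log t$.
\end{remark}

We conclude with the general equations of \cite[Theorem 4.1]{HJ}, for which the tangential analyticity is a hypothesis.
Set $G_r=\{|x|<r,\ 0<t<r\}$.

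\begin{cor}\label{cor-general}
Let $\underline m\le0$ and $\overline m\ge3$ be integers and $\widetilde F$ be an analytic function. Suppose $u\in C^\infty(G_1)$ solves
$$\frac{1}{t^2}(\theta-\underline m)(\theta-\overline m)u
=\widetilde F\Big(x,t,\frac ut,u_t,\frac{D_xu}{t},D_xu_t,D_x^2u,\frac{u^2}{t^3},\frac{uu_t}{t^2},\frac{u_t^2}{t}\Big),$$
and that $|D_x^lg|\le C_r^{l+1}l!$ in $G_r$ for $g=u/t^2,\,u_t/t,\,u_{tt}$, all $l\ge0$ and all $r<1$.
Then, $u$ is an analytic function of $x$, $t$ and $t\log t$ near each point of $G_1\cup B_1'$. Its expansion in the functions
$t^i(\log t)^j$ has analytic coefficients in $B_1'$. For each $r<1$, there is a $\delta>0$ such that the expansion converges to $u$
absolutely and uniformly for $|x|\le r$ and $0<t<\delta$.
\end{cor}

\begin{proof}
Let $w=u/t^2$. Near any point of $B_1'$, the Taylor series in $x$ give $w,\theta w,\theta^2w=O(1)$. The left-hand side of the equation
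is $Pw$, with $m=\overline m-2$ and $\kappa=2-\underline m$. With $\tilde w=(\theta+2)w$, the last eight arguments of $\widetilde F$ are
$t$ times
$$w,\quad\tilde w,\quad D_xw,\quad D_x\tilde w,\quad tD_x^2w,\quad w^2,\quad w\tilde w,\quad\tilde w^2.$$
Hence, \eqref{eq-F} holds, and we apply Theorem \ref{thm-normal} and \eqref{eq-expansion} as before.
Near a point with $t=t_0>0$, the function $u$ solves an analytic Cauchy problem of Kovalevskaya type, with analytic data on $\{t=t_0\}$.
Such a problem has an analytic solution, which is the only solution holomorphic in $x$ and $C^2$ in $t$ \cite{Nirenberg}.
So $u$ is analytic there.
\end{proof}

\begin{remark}\label{rmk-region}
The region of convergence is written as $G_{1/2}$ in the statement of \cite[Theorem 4.1]{HJ}. The proof there gives a
neighborhood of $\{t=0\}$, as ours does, and no fixed height is possible in general. Indeed, $u=t^2/(1+M^2t^2)$ satisfies the hypotheses of
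Corollary \ref{cor-general} with an analytic $\widetilde F$ depending only on $t$, and its expansion diverges for $t>1/M$.
\end{remark}

\end{document}
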